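\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{CP Violating Rate Differences for Charmless $B\to PV$ Decays\\ beyond First Order SU(3) Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known relations between CP violating rate differences of $\Delta S=0$ and $\Delta S=-1$ charmless $B\to PV$ decays fail at first order in the SU(3) breaking parameter $\epsilon$. We show that this obstruction is removed when CP violating interference terms are included among the observables. We obtain relations whose corrections are $O(\epsilon^2)$, with annihilation, rescattering and electroweak penguins all kept, and we determine every linear relation of this accuracy that follows from U-spin. We also derive new relations in the isovector $b\to s$ sector. One of them contains only ordinary rate differences. It equates the total electroweak penguin violation of the $\pi K^*$ and $K\rho$ isospin sum rules to $-4$ times the summed rate difference of $B_s\to\pi^0\phi,\pi^0\omega,\eta\rho^0,\eta'\rho^0$.
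\end{abstract}
\maketitle

\section{Introduction}

Dalitz plot analyses now determine magnitudes and relative phases of charmless $B\to PV$ amplitudes, where $P$ is a pseudoscalar and $V$ a vector meson. A recent example is the Belle II study of the four $B\to\pi K^*$ modes \cite{belle}. Strong phases cannot yet be computed reliably, so clean tests of the Standard Model (SM) rest on flavor symmetry. Symmetry breaking, of size $\epsilon\sim0.2$--$0.3$, will eventually limit these tests.

Deshpande, He and Shi \cite{dhs} derived twelve SU(3) relations $\Delta(d)=-\Delta(s)$ for the rate differences $\Delta(B\to f)=\Gamma(B\to f)-\Gamma(\bar B\to\bar f)$ of $B\to PV$ decays. Neglecting annihilation, they also obtained relations such as $\Delta(B_d\to\pi^+\rho^-)=-\Delta(B_d\to\pi^+K^{*-})$. The twelve relations are instances of a general U-spin theorem \cite{g00}, which has been extended to sums over multiplets \cite{glr,geng}. All have $O(\epsilon)$ corrections, which have been estimated using factorization \cite{dhs,ddhv}.

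Two searches for more accurate relations gave negative results. Gronau \cite{g13} found none for $B\to PP$ unless annihilation is dropped. Grossman, Ligeti and Robinson \cite{glr}, neglecting electroweak penguins, listed all relations among ordinary $B\to PV$ rate differences. They showed that for physical mesons only the isospin relations survive first order SU(3) breaking.

The isospin relations \cite{as,g05} are in turn violated at first order in the ratio $r$ of electroweak to QCD penguin amplitudes. The estimates of Gronau, Pirjol and Zupan \cite{gpz} suggest $r\sim0.2$ for $B\to PV$. These authors related the violations to $B\to\pi\rho$ tree amplitudes, and showed that one combination can be measured in a Dalitz plot.

In this paper we obtain three results.
\begin{enumerate}
\item We find relations between $\Delta S=0$ and $\Delta S=-1$ CP violation with corrections $O(\epsilon^2)$ and no amplitude neglected. To our knowledge they are the first for $B\to PV$. They evade the result of Ref.~\cite{glr} because they contain interference terms.
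\item We classify all linear relations of this accuracy implied by U-spin.
\item We find isovector relations in which SU(3) breaking enters only at $O(r\epsilon)$. One of them needs no phase measurement.
\end{enumerate}
We use two known ideas. The first is that a relation symmetric under $d\leftrightarrow s$ has no linear correction. This appears in Ref.~\cite{g13}, and was developed for amplitudes in Ref.~\cite{ggs} and for rates, with application to charm, in Ref.~\cite{ggps}. The second is the Fierz relation between tree and electroweak penguin operators, together with their opposite relative signs in the $\mathbf 6$ and $\overline{\mathbf{15}}$ \cite{nr,gpy,gpv}.

Section II sets up the amplitudes. Section III derives the relations and proves completeness. Section IV treats the remaining breaking effects and the measurement of phases, and Section V contains our conclusions.

\section{Decay Amplitudes for Charmless $B\to PV$ in Broken SU(3)}

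We take $(B_u,B_d,B_s)=(B^-,\bar B^0,\bar B_s^0)$ and write $\lambda^q_u=V_{ub}V_{uq}^*$, and similarly for $c$ and $t$. The Hamiltonian for $b\to q$, with $q=d,s$, is
\begin{equation}
H^q=\frac{G_F}{\sqrt2}\Big[\lambda_u^q(c_1O_1+c_2O_2)+\lambda_c^q(c_1O^c_1+c_2O^c_2)-\lambda_t^q\sum_{i\ge3}c_iO_i\Big].
\end{equation}
With brackets denoting $V-A$ currents, the operators we need explicitly are
\begin{align}
O_1&=(\bar q_\alpha u_\beta)(\bar u_\beta b_\alpha), & O_2&=(\bar qu)(\bar ub),\nonumber\\
O_9&=\tfrac32(\bar qb)\sum_{q'}e_{q'}(\bar q'q'), & O_{10}&=\tfrac32(\bar q_\alpha b_\beta)\sum_{q'}e_{q'}(\bar q'_\beta q'_\alpha).
\end{align}
Unitarity of the Kobayashi-Maskawa (KM) matrix gives
\begin{equation}
A(B\to f)=\lambda_u^q\,{\cal T}(B\to f)+\lambda_t^q\,{\cal P}(B\to f),
\label{amp}
\end{equation}
which we normalize so that $\Gamma=|A|^2$.

Every operator in $H^q$ belongs to a U-spin doublet. Neither $m_u$ nor electromagnetism breaks U-spin, so the only breaking parameter is $\epsilon\propto m_s-m_d$, taken at fixed $m_s+m_d$. As in Refs.~\cite{glr,g13,ggps}, we assume that amplitudes in the flavor basis can be expanded in powers of $\epsilon$. Neutral meson mixing is then applied as an exact unitary rotation.

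Let a tilde denote the exchange $d\leftrightarrow s$. Exchanging these labels everywhere also exchanges the two masses. Therefore, to all orders,
\begin{equation}
{\cal T}(\tilde B\to\tilde f;\epsilon)={\cal T}(B\to f;-\epsilon),\qquad
{\cal P}(\tilde B\to\tilde f;\epsilon)={\cal P}(B\to f;-\epsilon).
\label{mirror}
\end{equation}

The charged vectors form doublets $V^-_j=(\rho^-,K^{*-})$ and $V^+_j=(\rho^+,K^{*+})$, with $j=d,s$. The neutral vectors form two singlets and a triplet. We write the triplet as a matrix with $V_{ds}=K^{*0}$, $V_{sd}=\bar K^{*0}$ and $V_{dd}=-V_{ss}=V_U/\sqrt2$, where
\begin{equation}
V_U=\frac{d\bar d-s\bar s}{\sqrt2}=\frac{\sqrt3\,\omega_8-\rho^0}{2}.
\end{equation}
For ideal mixing, $V_U=(\omega-\rho^0)/2-\phi/\sqrt2$. The pseudoscalars $M^\pm_j$, $M_{jk}$ and $M_U$ are defined in the same way, and $M_1,M_2$ denote the two pseudoscalar singlets.

Let $i$ be the spectator flavor. At $\epsilon=0$ the general invariant amplitudes, apart from those with a singlet vector, are
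\begin{align}
B_{d,s}:\quad&\alpha_1V^-_qM^+_i+\alpha_2\delta_{qi}V^-_jM^+_j+\alpha_3M^-_qV^+_i+\alpha_4\delta_{qi}M^-_jV^+_j\nonumber\\
&+\alpha_5\delta_{qi}{\rm Tr}(MV)+\alpha_6[M,V]_{qi}+\sum_{n=1,2}\beta_nM_nV_{qi},\nonumber\\
B_u:\quad&\alpha_7V_{qj}M^-_j .
\label{inv}
\end{align}
This form holds for ${\cal T}$ and ${\cal P}$ separately. Table 1 lists the resulting amplitudes.

For the classification we also need the $O(\epsilon)$ terms, which are simplest when the final state has definite total U-spin $U$. Set $\sigma_d=1$ and $\sigma_s=-1$, and let $y$ be an amplitude divided by its Clebsch-Gordan factor. The spurion $\epsilon\,{\rm diag}(1,-1)$ is a triplet. Through first order,
\begin{equation}
\begin{array}{lll}
B_u:\quad&U=1/2:\quad&y_q=a+\epsilon a'\sigma_q,\\
&U=3/2:&y_q=\epsilon a',\\
B_{d,s}:&U=0:&y_{qq}=a+\epsilon a'\sigma_q,\\
&U=1:&y_{qi}=a+\epsilon(a'\sigma_q+a''\sigma_i),\\
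&U=2:&y_{qi}=\epsilon a'.
\end{array}
\label{first}
\end{equation}
The constants are independent for each multiplet, and for ${\cal T}$ and ${\cal P}$.

To verify Eq.~(\ref{first}), note that $H^q|B_u\rangle$ has $U=1/2$ and $H^q|B_{d,s}\rangle$ has $U=0,1$. One spurion therefore gives two reduced amplitudes for a final triplet and one in each other case. For $U\le1$ these are obtained by multiplying the leading invariant by $\sigma_q$ or $\sigma_i$. For $U=3/2$ and $U=2$ there is no leading term. We then divide by the Clebsch-Gordan factor of the first order term, which is nonzero in every channel.

We next consider the isovector part of $H^s$. For this part only, we assume isospin symmetry and neglect the electroweak operators $O_{7,8}$, whose coefficients are small. By a Fierz rearrangement, the isovector parts of $O_9$ and $O_{10}$ are $3/2$ times those of $O_1$ and $O_2$. Hence
\begin{align}
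H^s_{I=1}&=\frac{G_F}{4\sqrt2}\sum_\pm\xi_\pm O_\pm[\tau_3],\qquad
\xi_\pm=\lambda^s_u(c_2\pm c_1)-\tfrac32\lambda^s_t(c_{10}\pm c_9),\nonumber\\
O_\pm[X]&=\sum_{m,n=u,d}X_{mn}\big[(\bar sq_n)(\bar q_mb)\pm(\bar q_mq_n)(\bar sb)\big].
\label{iso}
\end{align}
Every isovector amplitude thus has the form $x=\xi_+x_++\xi_-x_-$. We define $\hat x=\xi_+x_+-\xi_-x_-$.

Let $F(B\to f)$ be the auxiliary amplitude obtained by replacing $\tau_3$ with $\tau_-$, whose only nonzero entry is $X_{du}=1$. The operators become
\begin{equation}
O_\pm[\tau_-]=(\bar su)(\bar db)\pm(\bar du)(\bar sb).
\end{equation}
They are even and odd, respectively, under $d\leftrightarrow s$. In the SU(3) limit it follows that
\begin{equation}
F(\tilde B\to\tilde f)=\hat F(B\to f).
\label{hat}
\end{equation}

Isospin connects $F$ to physical amplitudes. For $B_{u,d}\to\pi\bar K^*$ there is one isoscalar invariant, $p\,\bar K^*_m\pi_{mi}$, and there are two isovector invariants,
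\begin{equation}
(z-v)\,\bar K^*_nX_{mn}\pi_{mi}+v\,\pi_{mn}X_{mn}\bar K^*_i .
\end{equation}
Here $\pi_{mn}\sim q_m\bar q_n$ is the pion matrix and $\bar K^*_n\sim s\bar q_n$. For $B_s\to\bar KK^*$ the isovector invariant is $h\,K^*_mX_{mn}\bar K_n$. Primes denote amplitudes with the roles of $P$ and $V$ exchanged.

Setting $X=\tau_3$ gives Table 2. Setting $X=\tau_-$ gives
\begin{align}
z&=F(B_u\to\pi^-K^{*-}),&v&=F(B_d\to\pi^-\bar K^{*0}),&h&=F(B_s\to K^-K^{*0}),\nonumber\\
z'&=F(B_u\to K^-\rho^-),&v'&=F(B_d\to\bar K^0\rho^-),&h'&=F(B_s\to K^0K^{*-}).
\end{align}
Equation (\ref{hat}) now yields, with annihilation included,
\begin{equation}
h=\hat v,\qquad h'=\hat v',\qquad z'=\hat z .
\label{pairs}
\end{equation}

Finally we separate the annihilation terms, namely the SU(3) invariants in which the spectator index is contracted with the operator. The flavor tensor of $O_\pm[\tau_-]$ is traceless. In each remaining invariant, one meson therefore takes the spectator and the other is made of the $\bar u$ and one quark of the operator. Call the amplitude $C$ or $C'$ when this second meson is $\pi^-$ or $\rho^-$. By Eq.~(\ref{hat}), it is $\hat C$ or $\hat C'$ when that meson is $K^-$ or $K^{*-}$. Up to annihilation terms,
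\begin{gather}
z=C+\hat C',\qquad z'=C'+\hat C,\qquad v=C,\qquad v'=C',\nonumber\\
A(B_s\to\pi^0(s\bar s)_V)=\sqrt2\,C,\qquad A(B_s\to(s\bar s)_P\,\rho^0)=\sqrt2\,C'.
\label{spec}
\end{gather}
The corresponding $B_s$ amplitudes with a nonstrange isoscalar meson are pure annihilation.

\section{Relations between CP Violating Rate Differences}

For two amplitudes $x,y$ with the same $q$, define
\begin{equation}
\Delta(x,y)=xy^*-\bar x\bar y^*,\qquad\Delta(x)=\Delta(x,x).
\end{equation}
A bar denotes the CP conjugate amplitude, obtained by conjugating the KM elements. We write $\Delta(B\to f,g)$ when $x=A(B\to f)$ and $y=A(B\to g)$. A final state $f-g$ stands for the difference of the two amplitudes. The diagonal quantities are the usual rate differences, and the others are CP violating interference terms.

KM unitarity implies ${\rm Im}(\lambda_u^q\lambda_t^{q*})=\sigma_qJ$ with a common $J$ \cite{jarlskog}. From Eq.~(\ref{amp}),
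\begin{equation}
\Delta(B\to f,g)=2i\sigma_qJ\,({\cal T}_f{\cal P}_g^*-{\cal P}_f{\cal T}_g^*).
\label{bil}
\end{equation}
For a $\Delta S=0$ decay we form the difference with its $\Delta S=-1$ partner,
\begin{equation}
D(B\to f,g)=\Delta(B\to f,g)-\Delta(\tilde B\to\tilde f,\tilde g),
\end{equation}
and write $D(B\to f)$ when $g=f$. Equations (\ref{mirror}) and (\ref{bil}) give
\begin{equation}
D(B\to f,g)=\Delta(B\to f,g;\epsilon)+\Delta(B\to f,g;-\epsilon)=2\Delta(B\to f,g;0)+O(\epsilon^2).
\label{even}
\end{equation}
Any linear identity among the $\Delta S=0$ quantities at $\epsilon=0$ therefore holds for the $D$'s up to $O(\epsilon^2)$.

Table 1 supplies four amplitude identities at $\epsilon=0$:
\begin{align}
A(B_s\to K^+\rho^-)&=A(B_d\to\pi^+\rho^--K^+K^{*-}),\nonumber\\
A(B_s\to\pi^-K^{*+})&=A(B_d\to\pi^-\rho^+-K^-K^{*+}),\nonumber\\
-\sqrt2A(B_s\to K^0V_U)&=A(B_d\to K^0\bar K^{*0}-\bar K^0K^{*0}),\nonumber\\
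A(B_u\to K^-K^{*0})&=\sqrt2A(B_u\to\pi^-V_U).
\end{align}
Inserting these in Eq.~(\ref{even}) gives the first five of the following relations, each valid up to $O(\epsilon^2)$:
\begin{align}
({\rm R}1)\quad&D(B_s\to K^+\rho^-)=D(B_d\to\pi^+\rho^--K^+K^{*-}),\nonumber\\
({\rm R}2)\quad&D(B_s\to\pi^-K^{*+})=D(B_d\to\pi^-\rho^+-K^-K^{*+}),\nonumber\\
({\rm R}3)\quad&D(B_s\to K^+\rho^-,\,\pi^-K^{*+})=D(B_d\to\pi^+\rho^--K^+K^{*-},\,\pi^-\rho^+-K^-K^{*+}),\nonumber\\
({\rm R}4)\quad&2D(B_s\to K^0V_U)=D(B_d\to K^0\bar K^{*0}-\bar K^0K^{*0}),\nonumber\\
({\rm R}5)\quad&D(B_u\to K^-K^{*0})=2D(B_u\to\pi^-V_U),\nonumber\\
({\rm R}6)\quad&D(B_d\to K^0\bar K^{*0})+D(B_d\to\bar K^0K^{*0})+\sum_PD(B_s\to PK^{*0})\nonumber\\
&\qquad=2D(B_s\to K^0V_U)+2\sum_PD(B_d\to PV_U).
\label{main}
\end{align}
In (R6) the sums run over $P=\pi^0,\eta,\eta'$, both in the $\Delta S=0$ term and in its partner. They equal the sums over $M_U,M_1,M_2$ for any mixing angles. By Table 1, both sides of (R6) then equal $2[2\Delta(\alpha_5)+4\Delta(\alpha_6)+\Delta(\beta_1)+\Delta(\beta_2)]+O(\epsilon^2)$, which proves it.

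Written out, (R1) reads
\begin{align}
&\Delta(B_d\to\pi^+\rho^--K^+K^{*-})+\Delta(B_d\to\pi^+K^{*-})\nonumber\\
&\qquad=\Delta(B_s\to K^+\rho^-)+\Delta(B_s\to K^+K^{*-}-\pi^+\rho^-)+O(\epsilon^2).
\label{r1}
\end{align}
If the annihilation amplitude for $B_d\to K^+K^{*-}$ is dropped, the left side is the combination that Ref.~\cite{dhs} predicts to vanish. Equation (\ref{r1}) removes both approximations behind that prediction. Annihilation is subtracted exactly, and the first order SU(3) breaking is measured by the $B_s$ decays on the right side.

We now find all linear relations among the $\Delta(B\to f,g)$ that hold through $O(\epsilon)$ for arbitrary U-spin reduced amplitudes. Label the final multiplets by $m,n$, and let $k$ stand for the channel $q$ or $(q,i)$ in Eq.~(\ref{first}). By Eq.~(\ref{bil}), the most general real linear combination is
\begin{equation}
\sum_{m,n,k}W_k^{mn}\sigma_q\,\Delta(y_k^m,y_k^n)=-4J\,{\rm Im}\sum_{m,n,k}W_k^{mn}\,{\cal T}_k^m{\cal P}_k^{n*},\qquad W_k^{nm}=W_k^{mn*}.
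\end{equation}
The constants in ${\cal T}^m$ and ${\cal P}^n$ are independent complex numbers. The combination therefore vanishes through $O(\epsilon)$ if and only if
\begin{equation}
\sum_kW_k^{mn}\,{\cal T}_k^m{\cal P}_k^{n*}=O(\epsilon^2)
\end{equation}
for every pair $m,n$. Substituting Eq.~(\ref{first}) leaves four cases, according to $(U_m,U_n)$.

a) For $(\frac12,\frac12)$, $(0,0)$ and $(0,1)$ there are two channels, with opposite $\sigma_q$. The conditions $\sum W_k=\sum\sigma_qW_k=0$ force $W_k=0$.

b) For $(1,1)$ there are four channels. The conditions $\sum W_k=\sum\sigma_qW_k=\sum\sigma_iW_k=0$ have the single solution $W_k\propto\sigma_q\sigma_i$, that is,
\begin{equation}
\sum_{q,i}\sigma_i\,\Delta(y^m_{qi},y^n_{qi})=O(\epsilon^2).
\end{equation}

c) For $(\frac12,\frac32)$, $(0,2)$ and $(1,2)$ the only condition is $\sum W_k=0$. Thus $\sigma_q\Delta(y^m_k,y^n_k)$ is the same in all channels, up to $O(\epsilon^2)$.

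d) For $(\frac32,\frac32)$ and $(2,2)$ every term is separately $O(\epsilon^2)$.

With two meson nonets, the $B_u$ final states comprise six doublets and two quartets. The $B_{d,s}$ final states comprise seven singlets, seven triplets and one quintet. Cases b), c) and d) give $7^2=49$, $24+14+42=80$ and $8+4=12$ real relations, respectively. These 141 relations form a basis.

Most of them involve $\pi^0$--$\eta$--$\eta'$ interference, which (R1)--(R6) avoid. The $B_{d,s}$ decays to two charged mesons contain two singlets and two triplets. For these decays, the four real equations in (R1)--(R3) are the complete set.

We turn to the isovector amplitudes. For any two of them,
\begin{equation}
\Delta(x,y)=2i\,{\rm Im}(\xi_+\xi_-^*)\,(x_+y_-^*-x_-y_+^*),\qquad\text{so}\qquad\Delta(\hat x,\hat y)=-\Delta(x,y).
\label{flip}
\end{equation}
Since ${\rm Im}(\xi_+\xi_-^*)$ is linear in $c_{9,10}$, these quantities are $O(r)$ to all orders in $m_s$. Here and below, orders are counted relative to the interference of a tree with a QCD penguin. Equation (\ref{pairs}) gives, up to $O(r\epsilon)$,
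\begin{equation}
({\rm R}7)\ \ \Delta(h)=-\Delta(v),\qquad
({\rm R}8)\ \ \Delta(h')=-\Delta(v'),\qquad
({\rm R}9)\ \ \Delta(h,h')=-\Delta(v,v').
\end{equation}
These connect $B_s\to\bar KK^*$ and $K\bar K^*$ to $B\to\pi\bar K^*$ and $\bar K\rho$, with annihilation included. The remaining consequence, $\Delta(z')=-\Delta(z)$, is known \cite{gpz,babar}.

To obtain a relation without interference terms, define
\begin{align}
Q={}&\Delta(B_u\to\pi^-\bar K^{*0})+\Delta(B_d\to\pi^+K^{*-})-2\Delta(B_u\to\pi^0K^{*-})-2\Delta(B_d\to\pi^0\bar K^{*0}),\nonumber\\
Q'={}&\Delta(B_u\to\bar K^0\rho^-)+\Delta(B_d\to K^-\rho^+)-2\Delta(B_u\to K^-\rho^0)-2\Delta(B_d\to\bar K^0\rho^0),\nonumber\\
S={}&\Delta(B_s\to\pi^0\phi)+\Delta(B_s\to\pi^0\omega)+\Delta(B_s\to\eta\rho^0)+\Delta(B_s\to\eta'\rho^0).
\end{align}
The usual isospin sum rules are $Q\approx0$ and $Q'\approx0$. Table 2 gives, by isospin alone,
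\begin{equation}
Q=2\Delta(z-v)-2\Delta(z+v)=-8\,{\rm Re}\,\Delta(z,v),\qquad Q'=-8\,{\rm Re}\,\Delta(z',v').
\end{equation}
Thus $Q$, $Q'$ and $S$ contain only isovector amplitudes and are all $O(r)$.

Substituting Eq.~(\ref{spec}), we get
\begin{align}
Q&=-8\Delta(C)-8\,{\rm Re}\,\Delta(\hat C',C),\nonumber\\
Q'&=-8\Delta(C')-8\,{\rm Re}\,\Delta(\hat C,C'),\nonumber\\
S&=2\Delta(C)+2\Delta(C').
\label{qs}
\end{align}
The last line holds for any $\omega$--$\phi$ and $\eta$--$\eta'$ mixing angles. By Eq.~(\ref{flip}), $\Delta(\hat C,C')=-\Delta(C,\hat C')=-\Delta(\hat C',C)^*$. The cross terms cancel in the sum, leaving
\begin{equation}
({\rm R}10)\qquad Q+Q'=-4S+O(r\epsilon,\,r\chi),
\end{equation}
where $\chi$ is the relative size of the annihilation amplitudes. The $O(r)$ violation of the summed isospin rule is thereby fixed by ordinary rate differences.

\section{Remaining SU(3) Breaking Effects}

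The size of the $O(\epsilon^2)$ terms can be illustrated in the approximation used in Ref.~\cite{dhs}, naive factorization without annihilation. Each rate difference in (R2) is then proportional to $f_\pi^2$ or $-f_K^2$, multiplied by the square of a form factor $A_d=A_0^{B\to\rho}$ or $A_s=A_0^{B_s\to K^*}$. With $f_K/f_\pi=1.19$,
\begin{align}
\frac{\Delta(B_d\to\pi^-\rho^+)+\Delta(B_d\to K^-\rho^+)}{\Delta(B_d\to\pi^-\rho^+)-\Delta(B_d\to K^-\rho^+)}&=-\frac{f_K^2-f_\pi^2}{f_K^2+f_\pi^2}\approx-0.17,\nonumber\\
\frac{D(B_s\to\pi^-K^{*+})-D(B_d\to\pi^-\rho^+)}{D(B_s\to\pi^-K^{*+})+D(B_d\to\pi^-\rho^+)}&=-\frac{f_K^2-f_\pi^2}{f_K^2+f_\pi^2}\;\frac{A_s^2-A_d^2}{A_s^2+A_d^2}.
\end{align}
Even for $A_s/A_d=1.2$ the second ratio is only about $-0.03$. These numbers depend on the model, but the absence of the linear term does not.

Relations (R1)--(R3) appear to require the phase between the $\pi^+\pi^-\pi^0$ and $K^+K^-\pi^0$ Dalitz plots. This phase can be eliminated without reintroducing an $O(\epsilon)$ error. Let $f=(K^+\rho^-,\pi^-K^{*+})$, $g=(\pi^+\rho^-,\pi^-\rho^+)$ and $e=(K^+K^{*-},K^-K^{*+})$. The three relations form one Hermitian matrix equation,
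\begin{equation}
D(B_s\to f_j,f_k)-D(B_d\to g_j,g_k)-D(B_d\to e_j,e_k)=-(N+N^\dagger)_{jk}+O(\epsilon^2).
\label{mat}
\end{equation}
Here $N=N^d-N^s$, where $N^d_{jk}=\Delta(B_d\to g_j,e_k)$ and $N^s$ is its $B_s$ partner. Each $\Delta$ on the left is measured in a single Dalitz plot and its conjugate. Time dependent analyses \cite{sq} determine $N^d$ and $N^s$, each up to one overall phase.

Suppose $N^d\ne0$ at $\epsilon=0$; otherwise $N=O(\epsilon^2)$ and no phase is needed. Since $N^s=-N^d+O(\epsilon)$, the true phase $\delta$ of $-{\rm Tr}(N^{d\dagger}N^s)$ is $O(\epsilon)$. Choose the relative phase of the two measured matrices so that this phase vanishes. Their difference is then
\begin{equation}
e^{i\theta}\big(e^{i\delta/2}N^d-e^{-i\delta/2}N^s\big)
=e^{i\theta}\Big[N\cos\frac\delta2+i(N^d+N^s)\sin\frac\delta2\Big]=e^{i\theta}N+O(\epsilon^2).
\end{equation}
Equation (\ref{mat}) thus gives four real equations with one unknown $\theta$. The six Dalitz plots of $B_{d,s}$ decays to two charged mesons and a $\pi^0$ therefore provide three second order tests, with no outside input.

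Relations (R4)--(R6) require the relative phases of $\rho^0$, $\omega$ and $\phi$. The $\rho^0$ and $\omega$ interfere in $\pi^+\pi^-$, and the $\omega$ and $\phi$ in $\pi^+\pi^-\pi^0$. The combination $K^0\bar K^{*0}-\bar K^0K^{*0}$ in (R4) is C even, so it is selected by the final state $K_SK_S\pi^0$.

These relations tolerate small errors in the identification of $V_U$. An error in a mixing angle, or a common error in the $\phi$ phase, replaces $V_U$ by $V_U+\zeta V_1$, where $V_1$ is a U-spin singlet. The linear change in $D(B\to PV_U)$ is
\begin{equation}
2\,{\rm Re}\,\big\{\zeta\,[\Delta(B\to PV_1,PV_U)-\Delta(\tilde B\to\tilde PV_1,\tilde PV_U)]\big\}.
\end{equation}
Because $\tilde V_U=-V_U$ and $\tilde V_1=V_1$, the square bracket vanishes at $\epsilon=0$. The error is therefore $O(\zeta\epsilon,\zeta^2)$.

In (R7)--(R9), the amplitude $2v=A(B_u\to\pi^-\bar K^{*0})+\sqrt2A(B_d\to\pi^0\bar K^{*0})$ involves two different $B$ mesons. Their relative phase is fixed by $z$, which Table 2 expresses through $B_u$ amplitudes alone and also through $B_d$ amplitudes alone. The same applies to $v'$.

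Besides the corrections displayed, (R7)--(R10) receive corrections from isospin breaking and from $O_{7,8}$. They rest on Eq.~(\ref{iso}), and the accuracy of such tree--penguin relations has been questioned in Ref.~\cite{fang}. In (R10), $\chi$ includes gluonic production of the singlet part of $\eta$ and $\eta'$. None of these qualifications applies to (R1)--(R6).

\section{Conclusions and Discussions}

Relation (R10) has several further consequences, all to the same accuracy. Equation (\ref{qs}) gives $Q-Q'=-8\Delta(z)$, the combination that Ref.~\cite{gpz} relates to a Dalitz plot. Adding (R10) determines each sum rule separately:
\begin{equation}
Q=-4\Delta(z)-2S,\qquad Q'=4\Delta(z)-2S .
\end{equation}
The first of these is, up to normalization, the quantity measured by Belle II \cite{belle}. Also, $|Q+Q'|$ is at most eight times the summed CP averaged rate of the four $B_s$ modes, so upper limits on those rates already constrain it.

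The same derivation applies to $B\to PP$, where $C'=C$ and ${\rm Re}\,\Delta(\hat C,C)=0$. The violation of the $\pi K$ sum rule \cite{g05} then equals $-4[\Delta(B_s\to\pi^0\eta)+\Delta(B_s\to\pi^0\eta')]$. This agrees with its expression in terms of tree amplitudes in Eq.~(60) of Ref.~\cite{gpz}.

In summary, CP violation in $\Delta S=0$ and $\Delta S=-1$ charmless $B\to PV$ decays can be compared without first order SU(3) breaking and without a hadronic model. Relations (R1)--(R6) use only KM unitarity and the expansion in $m_s-m_d$, and cases b)--d) exhaust the linear relations of this accuracy that U-spin implies. They require amplitude analyses of rare $B_d$ and $B_s$ modes, and we have not compared them with data. Relation (R10) needs more assumptions but no phases, and is likely to be the first that can be tested.

\newpage
\noindent Table 1. Amplitudes from Eq.~(\ref{inv}) for $\Delta S=0$ modes, with their $d\leftrightarrow s$ partners. Each $V_U$ or $M_U$ changes sign under the exchange, which does not affect a rate difference.

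\begin{center}
\begin{tabular}{|l|c|l|}\hline
$\Delta S=0$ mode & Amplitude & $\Delta S=-1$ partner\\ \hline\hline
$B_s\to K^+\rho^-$ & $\alpha_1$ & $B_d\to\pi^+K^{*-}$\\
$B_d\to\pi^+\rho^-$ & $\alpha_1+\alpha_2$ & $B_s\to K^+K^{*-}$\\
$B_d\to K^+K^{*-}$ & $\alpha_2$ & $B_s\to\pi^+\rho^-$\\
$B_s\to\pi^-K^{*+}$ & $\alpha_3$ & $B_d\to K^-\rho^+$\\
$B_d\to\pi^-\rho^+$ & $\alpha_3+\alpha_4$ & $B_s\to K^-K^{*+}$\\
$B_d\to K^-K^{*+}$ & $\alpha_4$ & $B_s\to\pi^-\rho^+$\\
$B_d\to K^0\bar K^{*0}$ & $\alpha_5+\alpha_6$ & $B_s\to\bar K^0K^{*0}$\\
$B_d\to\bar K^0K^{*0}$ & $\alpha_5-\alpha_6$ & $B_s\to K^0\bar K^{*0}$\\
$B_d\to M_UV_U$ & $\alpha_5$ & $B_s\to M_UV_U$\\
$B_s\to M_UK^{*0}$ & $\sqrt2\,\alpha_6$ & $B_d\to M_U\bar K^{*0}$\\
$B_s\to K^0V_U$ & $-\sqrt2\,\alpha_6$ & $B_d\to\bar K^0V_U$\\
$B_s\to M_nK^{*0}$ & $\beta_n$ & $B_d\to M_n\bar K^{*0}$\\
$B_d\to M_nV_U$ & $\beta_n/\sqrt2$ & $B_s\to M_nV_U$\\
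$B_u\to K^-K^{*0}$ & $\alpha_7$ & $B_u\to\pi^-\bar K^{*0}$\\
$B_u\to\pi^-V_U$ & $\alpha_7/\sqrt2$ & $B_u\to K^-V_U$\\ \hline
\end{tabular}
\end{center}

\vspace{0.5cm}
\noindent Table 2. Isospin decomposition of $\Delta S=-1$ amplitudes. The amplitudes $p,p',p_s,p_s'$ are isoscalar and the others are isovector.

\begin{center}
\begin{tabular}{|l|c||l|c|}\hline
Mode & Amplitude & Mode & Amplitude\\ \hline\hline
$B_u\to\pi^-\bar K^{*0}$ & $p-z+v$ & $B_u\to\bar K^0\rho^-$ & $p'-z'+v'$\\
$B_u\to\pi^0K^{*-}$ & $(p+z+v)/\sqrt2$ & $B_u\to K^-\rho^0$ & $(p'+z'+v')/\sqrt2$\\
$B_d\to\pi^+K^{*-}$ & $p+z-v$ & $B_d\to K^-\rho^+$ & $p'+z'-v'$\\
$B_d\to\pi^0\bar K^{*0}$ & $(-p+z+v)/\sqrt2$ & $B_d\to\bar K^0\rho^0$ & $(-p'+z'+v')/\sqrt2$\\
$B_s\to K^-K^{*+}$ & $p_s+h$ & $B_s\to K^+K^{*-}$ & $p_s'+h'$\\
$B_s\to\bar K^0K^{*0}$ & $p_s-h$ & $B_s\to K^0\bar K^{*0}$ & $p_s'-h'$\\ \hline
\end{tabular}
\end{center}

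\end{document}
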